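# Unipotent pieces for disconnected groups and unequal parameters

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix an algebraically closed field $k$ with characteristic exponent $p$, and an affine algebraic group $\hat G$ over $k$ whose identity component $G$ is reductive. Let $D$ be a connected component of $\hat G$ whose variety $\mathcal U_D$ of unipotent elements is nonempty.

Suppose first that $D=G$. To each Dynkin filtration $\Delta$ of $G$, Lusztig [L] attaches a set $\mathfrak S^\Delta$ of unipotent elements, defined by a condition on the centralizer of the leading term. His Theorem 2.4 says that these sets partition $\mathcal U_G$ in classical types. Clarke and Premet [CP] obtained a partition in all types, with semistability in place of the centralizer condition. After work of Voggesberger [V], Premet [Pr] proved that the two conditions agree, so Lusztig's theorem holds for all connected reductive groups. The resulting pieces have the same point counts [CP] and closure order (see [PT]) as unipotent classes in large characteristic.

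In this paper we remove the connectedness hypothesis, and we allow long and short roots to have different weights.

* For every $\hat G$, $D$ and $p$, and every weighting (see 1.3), the sets defined by the centralizer condition partition $\mathcal U_D$ (Theorem 2.2).
* For the standard weighting, the pieces are indexed by the unipotent classes of a complex group $H'$, obtained by folding the root system of $G$. They have the closure order of these classes and, up to an explicit factor, the corresponding point counts (Theorem 3.1).
* For suitable nonstandard weightings, the pieces are exactly the conjugacy classes in $G_2$ ($p=3$), in $F_4$ ($p=2$) and in the outer component of $E_6$ ($p=2$). Thus every class in these cases has its own weighted Dynkin diagram, with rational weights. Among exceptional types, only $E_7$ ($p=2$) and $E_8$ ($p=2,3$) admit no such weighting (Theorem 4.1).

The case $D=G$ with the standard weighting is the theorem of Lusztig and Premet. We do not use it.

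The variety $\mathcal U_D$ contains a unique closed class $C$, and one cannot reduce to the centralizer $H$ of an element $\sigma\in C$. For example, if $p=2$ and $\sigma$ exchanges the factors of $SL_2\times SL_2$, then all unipotent elements of $H\sigma$ lie in $C$, although $\mathcal U_D\ne C$. Moreover, for the outer component of $A_{2n}$ in characteristic $2$, the group $H$ has type $C_n$ while $H'$ has type $B_n$. We let the normal space of $C$ at $\sigma$ play the role of the Lie algebra.

The main tool is the theory of optimal cocharacters [Ke], [He], [Kir], [N], which was applied to pieces in [CP]. The recursion in 1.6 is modelled on [Po], [CP] and [PT], and the use of the Iwasawa decomposition in 3.3 follows [PT]. The parity of orbit dimensions, which we use in 2.6, also appears in [Pr, Lemma 2.1]. The modules arising from 1.3(i) are the exotic modules of Kato [Ka] and Antor [A]. The vectors in 4.3 are among the residual points of Heckman and Opdam [HO], for $F_4$ and its parabolic subsystems. Sections 1–3 involve no case analysis beyond what underlies two theorems of Spaltenstein, quoted in 2.6.

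*Notation.* Varieties and stabilizers are reduced. A *class* is an orbit under conjugation by $G$. For an algebraic group $K$, let $Y(K)$ be the set of rational cocharacters, that is, formal quotients $\lambda/n$. We call them cocharacters. We write $\lim_\lambda u$ for $\lim_{s\to0}(n\lambda)(s)\cdot u$, where $n>0$ and $n\lambda$ is integral.

If $K$ is connected reductive, $\lambda$ defines a parabolic subgroup $K^\lambda_{\ge0}=K^\lambda_0K^\lambda_{>0}$ and the opposite unipotent radical $K^\lambda_{<0}$. For $a>0$, the root subgroups of $\lambda$-weight at least $a$ generate a normal subgroup $K^\lambda_{\ge a}$ of $K^\lambda_{\ge0}$. The conjugates of $\lambda$ under $K^\lambda_{\ge0}$ are said to be *equivalent* to $\lambda$. They form a set $[\lambda]$ with stabilizer $K^\lambda_{\ge0}$, and each maximal torus of $K^\lambda_{\ge0}$ contains exactly one of them.

**Contents**

1. The sets $M^{\delta!}$.
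2. The pieces in the unipotent variety of $D$.
3. Closures and rational points.
4. Exceptional types.

## 1. The sets $M^{\delta!}$

**1.1.** We recall some standard facts; see [St, §§1, 7, 8] and [DM, §1, especially 1.33]. Every element of $D$ normalizes a Borel subgroup of $G$. There is a unipotent $\sigma\in D$ which normalizes a Borel subgroup $B=TU$ and its maximal torus $T$. The group $H=Z_G(\sigma)$ is connected and reductive, with maximal torus $S=T\cap H$ and Borel subgroup $B\cap H$. Its Weyl group $W$ is the group of $\sigma$-fixed elements in the Weyl group of $G$. Put $E=Y(S)$.

A power of $\sigma$ which stabilizes a root subgroup centralizes it, because $\sigma$ is unipotent. So we can choose root homomorphisms with $\sigma x_\beta(t)\sigma^{-1}=x_{\sigma\beta}(t)$. Let $e_\beta\in\mathfrak g=\operatorname{Lie}G$ be the corresponding root vectors. In particular, conjugation by $\sigma$ is a pinned automorphism $\theta$ of finite order.

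The restrictions to $S$ of the roots of $G$ form a possibly nonreduced root system with Weyl group $W$. Two roots have the same restriction exactly when they lie in one $\sigma$-orbit. Let $R$ be the set of indivisible restricted roots. The restrictions of the simple roots form a base of $R$. If $G'$ is the complex group with the root datum of $G$, then $R$ is the root system of
$$H'=(G'^{\,\theta})^0 .$$

Let $C$ be the class of $\sigma$.

(a) *Every class in $\mathcal U_D$ meets $U\sigma$, and $C$ is closed.*

A class in $\mathcal U_D$ meets $Ut\sigma$ for some $t\in T$. Since $T=S\cdot\{t'\theta(t')^{-1};\,t'\in T\}$, we may take $t\in S$. Then $t\sigma$ is unipotent and has semisimple part $t$, so $t=1$. A regular dominant element of $E$ contracts $U\sigma$ to $\sigma$. Hence every class in $\mathcal U_D$ has $\sigma$ in its closure. Applying this to a closed class in $\overline C$ gives (a).

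By [BMRT, Theorem 3.3], if a limit $\lim_\lambda u$ in an affine $G$-variety lies in the orbit of $u$, then it is conjugate to $u$ under $G^\lambda_{>0}$. Hence:

(b) *If $u\in C$ and $\lim_\lambda u$ exists, then this limit is $G^\lambda_{>0}$-conjugate to $u$. In particular, if $\lim_\lambda\sigma$ exists, then $\lambda$ is equivalent to a cocharacter of $H$.*

An element of $E$ which is dominant for $H$ is dominant for $G$. This gives the first assertion below, and the second follows from it.

(c) *Cocharacters of $H$ which are conjugate under $G$ are conjugate under $H$. For $\delta\in E$, the group $G^\delta_0$ is transitive on the set of $\delta$-fixed points of $C$.*

**1.2.** We identify the tangent spaces of $D$ with $\mathfrak g$ by right translation. Let $\mathfrak c\subset\mathfrak g$ be the tangent space of $C$ at $\sigma$. It contains $(1-\theta)\mathfrak g$, possibly properly. The normal space $N=\mathfrak g/\mathfrak c$ is an $H$-module.

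For $\delta\in E$, the points of $D$ with limit $\sigma$ under $\delta$ form the set $G^\delta_{>0}\sigma$. The theorem of Białynicki-Birula [BB], applied to the smooth affine variety $C$, gives:

(a) *The variety $C\cap G^\delta_{>0}\sigma$ is $S$-equivariantly isomorphic to $\mathfrak c\cap\operatorname{Lie}G^\delta_{>0}$, by an isomorphism sending $\sigma$ to $0$ whose differential there is the identity.*

We deduce:

(b) *The nonzero weights of $S$ on $N$ are the elements of $R$, each with multiplicity one.*

By 1.1(b), $C\cap U\sigma$ is the $U$-orbit of $\sigma$. Its codimension in $U\sigma$ is therefore $\dim(U\cap H)=|R|/2$. By (a), $N$ has $|R|/2$ positive weights, counted with multiplicity. By $W$-invariance it has $|R|$ nonzero weights.

Let $\alpha$ be a simple root of $R$. The sum of the coordinates at the simple roots restricting to $\alpha$ is a $\theta$-invariant homomorphism $U\to k$. It vanishes on $(C\cap U\sigma)\sigma^{-1}$, so $\alpha$ is a weight of $N$. By $W$-invariance all elements of $R$ are weights, and (b) follows.

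**1.3.** A *weighting* consists of a rational number $c$ with $2<c<4$ and a $G$-stable subbundle $\mathcal N'$ of the normal bundle of $C$ in $D$. Let $N'\subset N$ be the fibre of $\mathcal N'$ at $\sigma$. For $\alpha\in R$, put $c_\alpha=2$ if $\alpha$ is a weight of $N'$, and $c_\alpha=c$ otherwise. The weighting is *standard* if $N'=N$; then $c$ plays no role. Here are two other examples, with $G$ almost simple.

(i) Let $D=G$ be of type $B_n$, $C_n$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. Then $N=\mathfrak g$. Let $N'$ be the submodule generated by the short root spaces. Its nonzero weights are the short roots.

(ii) Let $\theta$ be a diagram automorphism of order $p$ of $A_{2n-1}$, $D_n$ or $E_6$. Let the fibre of $\mathcal N'$ at $u\in C$ be the image of $\ker(1-\operatorname{Ad}u)$. These spaces form a subbundle, since the ranks involved are constant on $C$. For a $\sigma$-orbit $O$ of roots, $\sum_{\beta\in O}e_\beta$ has the same image in $N$ as $|O|e_\beta$. So the nonzero weights of $N'$ come from the $\sigma$-fixed roots; they are the long roots of $R$.

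We fix a weighting and form the $H$-module
$$M=N'\oplus N/N'.$$
For $\alpha\in R$, the vectors $e_\beta$ with $\beta|_S=\alpha$ have a common nonzero image in $N$. Let $e_\alpha\in M$ be this image, regarded as a vector of $N'$ if $c_\alpha=2$ and of $N/N'$ otherwise. For $\delta\in E$ we define
$$M^\delta=\bigoplus_{\langle\alpha,\delta\rangle=c_\alpha}ke_\alpha,\qquad M^{\delta!}=\{x\in M^\delta;\ H_x\subset H^\delta_{\ge0}\},$$
where $H_x$ is the stabilizer of $x$. For $D=G$ and the standard weighting, these are the sets $\mathfrak g_2^\delta$ and $\mathfrak g_2^{\delta!}$ of [L].

**1.4.** In 1.4–1.6 we adapt the theory of instability to several weights. Let $K$ be a connected reductive group with maximal torus $T_K$ and Weyl group $W_K$. A positive definite $W_K$-invariant rational form on $Y(T_K)$ defines a conjugation invariant length $|\lambda|$ on $Y(K)$.

A *labelled module* is a finite dimensional $K$-module with a $K$-stable decomposition $V=\bigoplus_{a\in\mathbf Q}V[a]$. Its *labelled weights* are the pairs $(\chi,a)$ with $\chi$ a weight of $V[a]$, counted with multiplicity.

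For $\lambda\in Y(K)$, let $V^\lambda$ be the sum over $a$ of the parts of $V[a]$ of $\lambda$-weight $a$. Define $V^\lambda_>$ and $V^\lambda_<$ similarly, using weights $>a$ and $<a$. Put $V^\lambda_\ge=V^\lambda\oplus V^\lambda_>$, and let $v^\lambda$ be the component of $v$ in $V^\lambda$. The space $V^\lambda_\ge$ depends only on $[\lambda]$. For $v\in V^\lambda_\ge$ and $g\in K^\lambda_{>0}$ we have $(gv)^\lambda=v^\lambda$.

We call $\lambda$ *admissible* for $v$ if $v\in V^\lambda_\ge$. We call it *optimal* for $v$ if it is admissible and of minimal length.

(a) *If $v$ has an admissible cocharacter, then its optimal cocharacters form one equivalence class. As $v$ varies, only finitely many conjugacy classes of optimal cocharacters occur.*

The admissible cocharacters in a given maximal torus form a rational polyhedron, defined by the inequalities $\langle\chi,\lambda\rangle\ge a$ for the labelled weights occurring in $v$. If nonempty, this polyhedron has a unique shortest point, which is rational. Up to conjugacy there are only finitely many such polyhedra. This proves existence and finiteness. If $\lambda,\mu$ are both optimal, choose a maximal torus in $K^\lambda_{\ge0}\cap K^\mu_{\ge0}$. The members of $[\lambda]$ and $[\mu]$ in this torus are both the shortest point, so they coincide.

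(b) *If $\lambda,\mu$ are admissible for $v$, then some conjugate of $\mu$ lies in $Y(K_0^\lambda)$ and is admissible for $v^\lambda$.*

Replacing $\mu$ by an equivalent cocharacter, we may assume that it lies in a maximal torus of $K^\lambda_{\ge0}$. Choose $g\in K^\lambda_{>0}$ conjugating this torus into $K^\lambda_0$. Then $g\mu g^{-1}$ is admissible for $gv$, hence for its component $(gv)^\lambda=v^\lambda$.

**1.5.** Let $V^{\lambda\circ}$ be the set of $v\in V^\lambda$ for which $\lambda$ is optimal with respect to the group $K^\lambda_0$.

(a) *$\lambda$ is optimal for $v$ if and only if $v\in V^{\lambda\circ}+V^\lambda_>$.*

The condition is sufficient by 1.4(b). Conversely, let $v\in V^\lambda_\ge$, and let $\mu\in Y(K^\lambda_0)$ be admissible for $v^\lambda$ and shorter than $\lambda$. For small rational $\epsilon>0$, the cocharacter $(1-\epsilon)\lambda+\epsilon\mu$ is admissible for $v$ and shorter than $\lambda$. This proves (a).

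A positive multiple of the linear form $(\lambda,\cdot)$ is a character $\chi_\lambda$ of $K^\lambda_0$.

(b) *A vector $v\in V^\lambda$ lies in $V^{\lambda\circ}$ if and only if $f(v)\ne0$ for some polynomial $f$ on $V^\lambda$ satisfying $f(gx)=\chi_\lambda(g)^nf(x)$ for all $g\in K_0^\lambda$ and some $n\ge1$. In particular $V^{\lambda\circ}$ is open in $V^\lambda$.*

For $\nu\in Y(K^\lambda_0)$, the cocharacter $\lambda+\nu$ is admissible for $v$ exactly when $\lim_\nu v$ exists. So $v\in V^{\lambda\circ}$ exactly when $(\lambda,\nu)\ge0$ for all such $\nu$. This is equivalent to the existence of $f$, by the Hilbert–Mumford criterion in the form [Ki, Proposition 2.5].

**1.6.** Let $\lambda,\delta\in Y(T_K)$. By *the data* we mean the Euclidean space $Y(T_K)$, the group $W_K$, the vectors $\lambda,\delta$, and the labelled weights of $V^\lambda$.

(a) *The data determine whether $V^{\lambda\circ}\cap V^\delta_\ge$ is empty. In particular, taking $\delta=\lambda$, they determine whether $V^{\lambda\circ}$ is empty.*

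We use induction on $\dim V^\lambda$. Replace $K,V$ by $K^\lambda_0,V^\lambda$. If $\lambda$ is not the shortest point of the polyhedron defined by all the labelled weights, then $V^{\lambda\circ}=\emptyset$. Otherwise $\dim V^\mu<\dim V$ for every $\mu\in Y(T_K)$ with $|\mu|<|\lambda|$.

Put $Q=K^\delta_{\ge0}$. By the Bruhat decomposition, every equivalence class of cocharacters has a $Q$-conjugate meeting $Y(T_K)$. Hence $V^\delta_\ge-V^{\lambda\circ}$ is the union of the sets
$$Z_\mu=Q\cdot\big(V^\delta_\ge\cap(V^{\mu\circ}+V^\mu_>)\big),\qquad\mu\in Y(T_K),\ |\mu|<|\lambda|.$$
Only finitely many of these are nonempty. The set $Z_\mu$ is nonempty exactly when $V^{\mu\circ}$ meets $V^\delta_\ge$, which is decided by the induction hypothesis. In that case the uniqueness in 1.4(a) gives
$$\dim Z_\mu=\dim Q/(Q\cap K^\mu_{\ge0})+\dim(V^\delta_\ge\cap V^\mu_\ge).$$
The first term counts the roots $\alpha$ of $K$ with $\langle\alpha,\delta\rangle\ge0>\langle\alpha,\mu\rangle$. It depends only on the roots up to positive multiples, and these are determined by $W_K$. Finally, the open set $V^{\lambda\circ}$ meets $V^\delta_\ge$ exactly when every nonempty $Z_\mu$ has dimension less than $\dim V^\delta_\ge$. This proves (a).

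(b) *If $K$ and the labelled module $V$ are defined over $\mathbf F_q$, with $T_K$ split, then $|V^{\lambda\circ}(\mathbf F_q)|$ is the value at $q$ of an integer polynomial determined by the data.*

This follows by the same induction. After the same reductions, 1.4(a) and 1.5(a) give
$$|V^{\lambda\circ}(\mathbf F_q)|=q^{\dim V}-\sum_\mu|(K/K^\mu_{\ge0})(\mathbf F_q)|\,q^{\dim V^\mu_>}\,|V^{\mu\circ}(\mathbf F_q)|,$$
where $\mu$ runs over the $W_K$-orbits of vectors shorter than $\lambda$.

**1.7.** We fix a length on $Y(G)$ and restrict it to $Y(H)$. We regard $M$ as a labelled $H$-module, with $M[2]=N'$ and $M[c]=N/N'$. This agrees with the notation $M^\delta$ of 1.3. Put
$$\mathfrak D=\{\delta\in E;\ \delta\text{ dominant},\ M^{\delta\circ}\ne\emptyset\}.$$
This finite set is computed from $R$ and $(c_\alpha)$ by the recursion in 1.6, without reference to $k$.

(a) *For the standard weighting, $\mathfrak D$ is the set of dominant Dynkin cocharacters of $H'$. It is thus in bijection with the set of unipotent classes of $H'$.*

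Give $\operatorname{Lie}H'$ the label $2$. By 1.2(b) it has the same nonzero labelled weights as $M$, and $H'$ has Weyl group $W$. By 1.6(a) we may compute $\mathfrak D$ in $\operatorname{Lie}H'$. There, the vectors with an admissible cocharacter are the nilpotent ones, and the Jacobson–Morozov cocharacter of a nilpotent vector is optimal (Kraft; see [CP, Theorem 5.1(i)]). This proves (a).

The next statement holds for every weighting. Its proof is given in 2.6.

(b) *For $\delta\in\mathfrak D$ we have $M^{\delta!}=M^{\delta\circ}$.*

## 2. The pieces in the unipotent variety of $D$

**2.1.** Let $\delta\in E$, and write $v\in G^\delta_{\ge2}$ as $\prod_\beta x_\beta(t_\beta)$. By the commutator formula, the $t_\beta$ with $\langle\beta,\delta\rangle<4$ are additive in $v$ and do not depend on the order of the factors. For $\alpha\in R$ with $2\le\langle\alpha,\delta\rangle<4$, put $t_\alpha(v)=\sum_{\beta|_S=\alpha}t_\beta$. Define
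$$\Gamma^\delta=\{v\in G^\delta_{\ge2};\ t_\alpha(v)=0\text{ whenever }2\le\langle\alpha,\delta\rangle<c_\alpha\},$$
$$\ell:\Gamma^\delta\to M^\delta,\qquad\ell(v)=\sum_{\langle\alpha,\delta\rangle=c_\alpha}t_\alpha(v)e_\alpha .$$
Then $\Gamma^\delta$ is a connected group and $\ell$ is a surjective homomorphism. For the standard weighting, $\Gamma^\delta=G^\delta_{\ge2}$. For $\delta\in\mathfrak D$, put
$$\mathfrak S^\delta=\{gv\sigma g^{-1};\ g\in G^\delta_{\ge0},\ v\in\Gamma^\delta,\ \ell(v)\in M^{\delta!}\}\subset\mathcal U_D .$$

Let $\mathcal F$ be the set of equivalence classes in $Y(G)$ of the form $\Delta=[g\delta g^{-1}]$, with $g\in G$ and $\delta\in\mathfrak D$. The class $\Delta$ determines $\delta$, by 1.1(c), and it determines the coset $gG^\delta_{\ge0}$. So we may define $\mathfrak S^\Delta=g\mathfrak S^\delta g^{-1}$.

**Theorem 2.2.** *For every $\hat G$, $D$ and $p$, and every weighting, the map*
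$$\Psi_D:\bigsqcup_{\Delta\in\mathcal F}\mathfrak S^\Delta\to\mathcal U_D,\qquad u\mapsto u,$$
*is a bijection. The sets $\mathcal U_D^\delta=\bigcup_{g\in G}g\mathfrak S^\delta g^{-1}$, for $\delta\in\mathfrak D$, are nonempty, irreducible and locally closed, and they partition $\mathcal U_D$.*

We call the sets $\mathcal U_D^\delta$ the *pieces*. For $D=G$ and the standard weighting, $\Psi_D$ is the map $\Psi_G$ of [L, 2.3]. The proof occupies 2.3–2.6.

**2.3.** Let $I\subset k[D]$ be the ideal of $C$. Let $J$ be the set of $f\in I$ whose differential vanishes on $\mathcal N'$. Choose finite dimensional $G$-stable subspaces $A_0\subset k[D]$, $A_2\subset I$ and $A_c\subset J$ such that:

* $A_0$ generates the algebra $k[D]$;
* $A_2$ generates the ideal $I$;
* the differentials at $\sigma$ of the elements of $A_c$ span $(N/N')^*$.

The last condition can be met because $C$ is affine and $I/I^2$ is the module of sections of its conormal bundle. For the standard weighting we take $A_c=0$.

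Let $V$ be the labelled $G$-module with $V[a]=A_a^*$ for $a=0,2,c$. Evaluation gives an equivariant map $\phi=(\phi_0,\phi_2,\phi_c):D\to V$. Here $\phi_0$ is a closed embedding and $\phi_2^{-1}(0)=C$. The differentials at $\sigma$ induce injective $H$-maps $d\phi_2:N\to V[2]$ and $d\phi_c:N/N'\to V[c]$. Define
$$\psi:M\to V,\qquad\psi(x',x'')=\phi_0(\sigma)+d\phi_2(x')+d\phi_c(x'').$$

(a) *Let $x\in M$. The stabilizer of $\psi(x)$ in $G$ is $H_x$. A cocharacter of $H$ is admissible for $\psi(x)$ if and only if it is admissible for $x$. Every cocharacter of $G$ which is admissible for $\psi(x)$ is equivalent to a cocharacter of $H$. Hence a cocharacter of $H$ is optimal for $\psi(x)$ if and only if it is optimal for $x$.*

The first two assertions are clear. If $\lambda$ is admissible for $\psi(x)$, then $\lim_\lambda\sigma$ exists, and we apply 1.1(b).

**2.4.** For $\delta\in E$, let $X^\delta=\phi^{-1}(V^\delta_\ge)$. This is a closed subset of $D$, stable under $G^\delta_{\ge0}$.

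Let $a>0$ and $v=\prod x_\beta(t_\beta)\in G^\delta_{\ge a}$. Put $\xi_d=\sum_{\langle\beta,\delta\rangle=d}t_\beta e_\beta$. Suppose that $f\in k[D]$ has $\delta$-degree $d$, meaning that $f(\delta(s)u\delta(s)^{-1})=s^df(u)$. Then $f(v\sigma)$ is a polynomial of weighted degree $d$ in the $t_\beta$, each of which has weight at least $a$. Therefore
$$f(v\sigma)=\begin{cases}0&\text{if }d<0,\\ f(\sigma)&\text{if }d=0,\\ df_\sigma(\xi_d)&\text{if }0<d<2a.\end{cases}\tag{$*$}$$

(a) *Let $v\in G^\delta_{\ge2}$. Then $v\sigma\in X^\delta$ if and only if $v\in\Gamma^\delta$. In that case $\phi(v\sigma)^\delta=\psi(\ell(v))$.*

Apply $(*)$ with $a=2$; since $c<4$, it covers all degrees $d\le c$. The conditions on $\phi_0$ and $\phi_2$ hold automatically. The condition on $\phi_c$ says that the image of $\xi_d$ in $N$ lies in $N'$ for $2\le d<c$. By 1.2(b), the coordinates of this image are the $t_\alpha(v)$ with $\langle\alpha,\delta\rangle=d$. This proves the first assertion. The second is $(*)$ in degrees $0$, $2$ and $c$.

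(b) *Every $u\in X^\delta$ is $G^\delta_{\ge0}$-conjugate to an element of $\Gamma^\delta\sigma$. If $u\in G^\delta_{>0}\sigma$, conjugation by $G^\delta_{>0}$ suffices. In particular $X^\delta$ is irreducible.*

The limit $\lim_\delta u$ exists and is annihilated by $\phi_2$, so it lies in $C$. By 1.1(c) we may assume that it is $\sigma$. Then $u=v\sigma$ with $v\in G^\delta_{\ge a}$ for some $a>0$.

Suppose that $a<2$. By $(*)$ we have $d\phi_2(\xi_a)=0$, so $\xi_a\in\mathfrak c$. By 1.2(a), the map $s\mapsto s\xi_a$ corresponds to a $\delta$-equivariant map $s\mapsto v'(s)\sigma$ into $C\cap G^\delta_{>0}\sigma$, with derivative $\xi_a$ at $0$. By equivariance, the $\beta$-coordinate of $v'(s)$ is a multiple of $s^{\langle\beta,\delta\rangle/a}$, and it is zero unless this exponent is an integer. So $v'=v'(1)$ lies in $G^\delta_{\ge a}$ and has the same coordinates of weight $a$ as $v$.

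By 1.1(b) there is $g\in G^\delta_{>0}$ with $gv'\sigma g^{-1}=\sigma$. Then
$$gug^{-1}=(gvv'^{-1}g^{-1})\,\sigma\in G^\delta_{\ge a'}\,\sigma\quad\text{for some }a'>a.$$
As $\delta$ takes only finitely many values on the roots, repeating this step brings $u$ into $G^\delta_{\ge2}\sigma$. Now (b) follows from (a).

**2.5.** Let $X^{\delta\circ}$ be the set of $u\in D$ such that $\delta$ is optimal for $\phi(u)$. It is open in $X^\delta$ by 1.5. Combining 1.5(a), 2.3(a) and 2.4, we obtain:

(a) *For $g\in G^\delta_{\ge0}$ and $v\in\Gamma^\delta$, the element $gv\sigma g^{-1}$ lies in $X^{\delta\circ}$ if and only if $\ell(v)\in M^{\delta\circ}$. Every element of $X^{\delta\circ}$ has this form.*

Let $u\in\mathcal U_D$. A conjugate of $u$ lies in $U\sigma$, and $\Gamma^\delta=U$ for sufficiently dominant $\delta$. So $\phi(u)$ has an admissible cocharacter, and therefore a unique class $[\lambda]$ of optimal ones. We have $\lim_\lambda u\in C$. After a conjugation this limit is $\sigma$, so that $\lambda\in Y(H)$. After a further conjugation by $H$, $\lambda$ is a dominant element of $E$. It then lies in $\mathfrak D$, by (a). Thus:

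(b) *The sets $gX^{\delta\circ}g^{-1}$, for $[g\delta g^{-1}]\in\mathcal F$, partition $\mathcal U_D$.*

Write $G\cdot X$ for the union of the conjugates of $X$. Each $G\cdot X^\delta$ is closed, since $G/G^\delta_{\ge0}$ is complete. The set $G\cdot X^{\delta\circ}$ is obtained from it by removing the $G\cdot X^\mu$ with $\mu\in\mathfrak D$ and $|\mu|<|\delta|$. Hence:

(c) *For $\delta\in\mathfrak D$, the set $G\cdot X^{\delta\circ}$ is open and dense in the irreducible closed set $G\cdot X^\delta$.*

**2.6.** We now prove 1.7(b). It gives $\mathfrak S^\delta=X^{\delta\circ}$, so that Theorem 2.2 follows from 2.5.

If $x\in M^{\delta\circ}$, then $H_x$ stabilizes $[\delta]$ by 1.4(a), and so $x\in M^{\delta!}$.

For the converse we use two theorems of Spaltenstein. First, $\mathcal U_D$ has finitely many classes [Sp, I.4.1]. Second, for $u\in\mathcal U_D$ we have $\dim Z_G(u)=\dim S+2\dim\mathcal B_u$, where $\mathcal B_u$ is the variety of Borel subgroups of $G$ normalized by $u$ [Sp, II.10.15]. In particular, the dimensions of all classes in $\mathcal U_D$ have the same parity.

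Let $\delta\in\mathfrak D$ and $P=G^\delta_{\ge0}$. By 2.5(b), elements of $X^{\delta\circ}$ which are conjugate under $G$ are conjugate under $P$. So $P$ has a dense orbit on $X^\delta$.

Consider the functions $u\mapsto f(\phi(u)^\delta)$ on $X^\delta$, with $f$ as in 1.5(b). They are $P$-semi-invariant, and their characters are positive powers of a single character. Because there is a dense orbit, any two nonzero ones have proportional powers. Hence $X^\delta-X^{\delta\circ}$ is the zero set of one nonzero function. Each of its irreducible components $Z$ therefore has codimension one in $X^\delta$, and is $P$-stable because $P$ is connected.

The map $G\times_PX^\delta\to\mathcal U_D$ is injective on a dense open set. So $m=\dim G\times_PX^\delta$ is the dimension of a class. The variety $G\times_PZ$ is irreducible of dimension $m-1$, and its image contains a dense class. By parity, this image has dimension at most $m-2$. Thus no fibre of $G\times_PZ\to\mathcal U_D$ has an isolated point.

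For $y\in V^\delta_\ge$, put
$$\Phi(y)=\{g\in G^\delta_{<0};\ g^{-1}y\in V^\delta_\ge\}.$$
Let $\Omega$ be the set of $y\in V^\delta_\ge$ such that $1$ is not isolated in $\Phi(y)$. Since $G^\delta_{<0}$ is open in $G/P$, we have just shown that $\phi(X^\delta-X^{\delta\circ})\subset\Omega$. The set $\Omega$ is closed, by the semicontinuity of local fibre dimension. It is stable under $\delta$, and under independent scalings of the summands $V[a]$. Hence $y\in\Omega$ implies $y^\delta\in\Omega$.

Now let $x\in M^\delta-M^{\delta\circ}$, and choose $v\in\Gamma^\delta$ with $\ell(v)=x$. Then $v\sigma\in X^\delta-X^{\delta\circ}$, so $\psi(x)=\phi(v\sigma)^\delta$ lies in $\Omega$. For $g\in G^\delta_{<0}$ we have $g^{-1}\psi(x)-\psi(x)\in V^\delta_<$. Therefore $\Phi(\psi(x))$ is the stabilizer of $\psi(x)$ in $G^\delta_{<0}$, which is $H_x\cap G^\delta_{<0}$. This group has positive dimension, so $x\notin M^{\delta!}$. This completes the proofs of 1.7(b) and Theorem 2.2.

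## 3. Closures and rational points

In this section the weighting is standard. For $\mu,\delta\in\mathfrak D$, write $\mu\le\delta$ if the unipotent class of $H'$ attached to $\mu$ lies in the closure of the one attached to $\delta$.

**Theorem 3.1.** *Let $\delta\in\mathfrak D$.*

(a) *The closure of $\mathcal U_D^\delta$ is $\bigcup_{\mu\le\delta}\mathcal U_D^\mu$.*

(b) *Let $k=\overline{\mathbf F}_q$, and let $F$ be the Frobenius map of an $\mathbf F_q$-structure on $\hat G$. Assume that $\sigma,B,T$ are $F$-stable and that $S$ is split. Then*
$$|(\mathcal U_D^\delta)^F|=\frac{|G^F|}{|H^F|}\,f_\delta(q).$$
*Here $f_\delta$ is the integer polynomial which counts the points of the piece $\delta$ in the split connected group with the root datum of $H'$, in any characteristic.*

Summing (b) over $\delta$ and using Steinberg's count of unipotent elements, we recover the formula $|\mathcal U_D^F|=q^{|R|}|G^F|/|H^F|$ of [LLS].

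**3.2.** Suppose that $\mathcal U_D^\mu$ meets the closure $G\cdot X^\delta$ of $\mathcal U_D^\delta$. We show that $\mu\le\delta$.

There is $v\in\Gamma^\mu$, with $x=\ell(v)\in M^{\mu\circ}$, such that a conjugate of $\delta$ is admissible for $\phi(v\sigma)$. By 1.4(b), a conjugate of $\delta$ is admissible for $\psi(x)$. By 2.3(a) and 1.1(c), an $H$-conjugate of $\delta$ is admissible for $x$. Applying 1.4(b) in $M$ and conjugating by $H_0^\mu$, we find $w\in W$ with $M^{\mu\circ}\cap M^{w\delta}_\ge\ne\emptyset$.

By 1.6(a), the same holds for $\operatorname{Lie}H'$ in place of $M$. So the nilpotent orbit attached to $\mu$ meets the closure of the one attached to $\delta$, and $\mu\le\delta$.

**3.3.** Conversely, let $\mu\le\delta$. To finish the proof of 3.1(a) it suffices to show that $G^\mu_{\ge2}\sigma\subset G\cdot X^\delta$. If $p=1$, then $D=G$ and this is classical. Assume that $p>1$.

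Let $L$ be an algebraic closure of the fraction field of the Witt vectors of $k$. Its valuation ring $\mathcal O$ has residue field $k$ and value group $\mathbf Q$. We use the split $\mathbf Z$-forms of $G,T,S,U,G^\delta_{\ge2}$ and $\theta$. We identify $D$ with $G$ by $v\sigma\leftrightarrow v$, so that conjugation becomes $g*v=gv\theta(g)^{-1}$. Put $\mathcal Y=U(L)*G^\delta_{\ge2}(L)$.

(a) *If $y\in\mathcal Y\cap U(\mathcal O)$, then its reduction $\bar y$ satisfies $\bar y\sigma\in X^\delta$.*

Over both $k$ and $L$, the orbit $U*1$ is closed, smooth and $S$-stable, and a cocharacter of $S$ contracts it to $1$. In both cases its tangent weights at $1$ are those of $\operatorname{Lie}U$, with each positive root of $R$ removed once. Over $k$ this is 1.2. Over $L$ it holds because the tangent space is $(1-\theta)\operatorname{Lie}U$. So the two coordinate rings are polynomial rings on generators of the same weights.

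It follows that the ideals $I_k\subset k[U]$ and $I_L\subset L[U]$ of these orbits have the same finite dimension in each $S$-weight. In each weight, $I_L\cap\mathcal O[U]$ is a direct summand of $\mathcal O[U]$. Its reduction vanishes on $U(k)*1$, and hence equals $I_k$ in that weight.

Let $f\in A_2$ be an $S$-weight vector of $\delta$-degree less than $2$. Its restriction to $U$ lies in $I_k$, so it lifts to some $\tilde f\in I_L\cap\mathcal O[U]$ of the same weight. Since $\delta$ is dominant, $\tilde f$ involves no coordinate of weight at least $2$. It is therefore invariant under left translation by $G^\delta_{\ge2}(L)$. As $u*v=(uvu^{-1})(u*1)$, the function $\tilde f$ vanishes on $\mathcal Y$. Hence $f(\bar y\sigma)=0$. Also $\lim_\delta\bar y\sigma$ exists, because $\delta$ is dominant. This proves (a).

Now take an element of $G^\mu_{\ge2}(k)$ and lift it to $v\in G^\mu_{\ge2}(\mathcal O)$. In the group $G^\mu_{\ge2}(L)\rtimes\langle\theta\rangle$, the semisimple part of $v\theta$ is conjugate to $\theta$. So $v$ is $*$-conjugate to a $\theta$-fixed element of $G^\mu_{\ge2}(L)$. In $(G_L^\theta)^0$, this element lies in the closure of the class attached to $\mu$. Since $\mu\le\delta$, it is conjugate under $(G_L^\theta)^0$ to an element of $G^\delta_{\ge2}(L)$. Thus $v\in G(L)*G^\delta_{\ge2}(L)$.

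We have $G(L)=G(\mathcal O)T(L)U(L)$. So there are $g\in G(\mathcal O)$, $t\in T(L)$ and $y\in\mathcal Y$ with $g*v=t*y$. The right side lies in $B(L)$ and is integral, so its torus part $t\theta(t)^{-1}$ lies in $T(\mathcal O)$. The valuation of $t$, an element of $Y(T)$, is therefore $\theta$-fixed, and $t\in T(\mathcal O)S(L)$. Since $S(L)$ stabilizes $\mathcal Y$, we may change $g$ and $y$ so that $t=1$. Now (a) gives $\bar v\sigma\in G\cdot X^\delta$. This proves 3.1(a).

**3.4.** We prove 3.1(b). Take the spaces $A_0,A_2$ to be defined over $\mathbf F_q$.

By 1.1(c), $u\mapsto\lim_\delta u$ maps $\mathfrak S^\delta$ onto the $G^\delta_0$-orbit of $\sigma$. The stabilizer $H^\delta_0$ is connected. By Lang's theorem, the rational points of this orbit form a single $(G^\delta_0)^F$-orbit, of size $|(G^\delta_0)^F|/|(H^\delta_0)^F|$. The fibre over $\sigma$ is $\mathfrak S^\delta\cap\mathcal A$, where $\mathcal A=G^\delta_{>0}\sigma$.

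Choose rational $S$-weight vectors in $A_2$ whose differentials form a basis of $N^*$. They generate $I$ locally at $\sigma$. Those of $\delta$-degree at most $0$ vanish on $\mathcal A$. The others are functions $z_\alpha$, indexed by the $\alpha\in R$ with $\langle\alpha,\delta\rangle>0$; their number is $\dim H^\delta_{>0}$. The ring $k[\mathcal A]$ is a positively graded polynomial ring. By the graded Nakayama lemma, the $z_\alpha$ generate the image of $I$ in it, and they are part of a rational system of coordinates on $\mathcal A$.

It follows that $X^\delta\cap\mathcal A$ is defined by the equations $z_\alpha=0$ for $\langle\alpha,\delta\rangle<2$. For $u$ in this set, 2.4 gives $\phi(u)^\delta=\psi(x)$, where $x\in M^\delta$ has the coordinates $z_\alpha(u)$ with $\langle\alpha,\delta\rangle=2$. Moreover $u\in\mathfrak S^\delta$ exactly when $x\in M^{\delta\circ}$. So $\mathfrak S^\delta$ is $F$-stable, and
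$$|(\mathfrak S^\delta\cap\mathcal A)^F|=q^{\dim G^\delta_{>0}-\dim H^\delta_{>0}+\dim M^\delta_>}\,|(M^{\delta\circ})^F|.$$
By Theorem 2.2 we have $|(\mathcal U^\delta_D)^F|=|(G/G^\delta_{\ge0})^F|\,|(\mathfrak S^\delta)^F|$. Hence
$$|(\mathcal U^\delta_D)^F|=\frac{|G^F|}{|H^F|}\cdot|(H/H^\delta_{\ge0})^F|\,q^{\dim M^\delta_>}\,|(M^{\delta\circ})^F|.$$
By 1.6(b), the product of the last three factors is an integer polynomial in $q$ determined by the Euclidean space $E$, by $R$ and by $\delta$. The same formula, applied to a split connected group with the root datum of $H'$, identifies this polynomial with $f_\delta$. This proves 3.1(b).

## 4. Exceptional types

**Theorem 4.1.** *Let $G$ be almost simple. Assume that $D=G$ is of exceptional type, or that $\theta$ is the graph automorphism of $E_6$ ($p=2$), or that $\theta$ is a triality of $D_4$ ($p=3$). There is a weighting for which every piece is a single class if and only if $(G,p)$ is none of $(E_7,2)$, $(E_8,2)$, $(E_8,3)$.*

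We use the known numbers of classes in $\mathcal U_D$ ([Sp], [LS], [LLS]). They agree with the numbers of unipotent classes of $H'$, except in the following cases.

| type | $G_2$ | $F_4$ | outer $E_6$ | $E_7$ | $E_8$ | $E_8$ |
|---|---|---|---|---|---|---|
| $p$ | 3 | 2 | 2 | 2 | 2 | 3 |
| classes in $\mathcal U_D$ | 6 | 20 | 17 | 46 | 74 | 71 |
| classes in $H'$ | 5 | 16 | 16 | 45 | 70 | 70 |

Outside this table the standard weighting works, by 1.7(a) and Theorem 2.2. In types $E_7$ and $E_8$, the $W$-invariant function $c_\alpha$ is constant. So $\mathfrak D$ is a rescaling of the set of Dynkin cocharacters, and there are too few pieces.

In the first three cases we use 1.3(i) with $c=18/5$, 1.3(i) with $c=14/5$, and 1.3(ii) with $c=5/2$, respectively. It suffices to find $6$, $20$ and $17$ vectors $\delta\in E$ of distinct lengths with $M^{\delta\circ}\ne\emptyset$.

We identify $E$ with its dual so that short roots have length $1$. Multiplying all $c_\alpha$ by a positive constant multiplies $\mathfrak D$ by that constant. We may therefore compute with the values $(s,l)=(5,9)$, $(5,7)$ and $(5,4)$ of $c_\alpha$ on short and long roots.

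**4.2.** Let $\Theta\subset R$ and $\delta\in E$ satisfy:

(i) $(\alpha,\delta)=c_\alpha$ for all $\alpha\in\Theta$;

(ii) $\delta$ is a nonnegative linear combination of $\Theta$;

(iii) no root in the span of $\Theta$ is orthogonal to $\delta$.

We show:

(a) *The vector $x=\sum_{\alpha\in\Theta}e_\alpha$ lies in $M^{\delta\circ}$.*

Let $S_1\subset S$ be the identity component of the common kernel of $\Theta$. It fixes $x$, so it stabilizes the class of cocharacters of $H_0^\delta$ which are optimal for $x$. Hence this class contains some $\mu$ commuting with $S_1$. By (iii), the centralizer of $S_1$ in $H_0^\delta$ is $S$, so $\mu\in E$. By (i) we have $(\alpha,\mu)\ge(\alpha,\delta)$ for $\alpha\in\Theta$. By (ii) it follows that $(\delta,\mu)\ge(\delta,\delta)$. Thus $|\mu|\ge|\delta|$, which proves (a).

If $\Theta$ is a set of simple roots, the vector $\delta$ in its span defined by (i) satisfies (ii) and (iii).

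In type $G_2$, the sets of simple roots give $|\delta|^2=0,25,27,388$. For two more vectors, take $\Theta=\{\alpha,\beta\}$ with $\alpha$ short and $\beta$ long. If these roots are orthogonal, then $\delta=5\alpha+3\beta$ and $|\delta|^2=52$. If they form an angle $\pi/6$, then $\delta=2\alpha+2\beta$ and $|\delta|^2=28$. Neither vector is proportional to a root, which in $G_2$ gives (iii). We have found six vectors.

**4.3.** Let $R$ be of type $F_4$, in the usual orthonormal coordinates. Put
$$\alpha_1=\epsilon_2-\epsilon_3,\qquad\alpha_2=\epsilon_3-\epsilon_4,\qquad\eta_{\pm\pm\pm}=\tfrac12(\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4).$$
The simple roots are $\alpha_1,\alpha_2,\epsilon_4,\eta_{---}$. Their subsets give twelve values of $|\delta|^2$:
$$(s,l)=(5,7):\quad0,\ \tfrac{49}2,\ 25,\ \tfrac{99}2,\ 98,\ 100,\ 123,\ \tfrac{249}2,\ 169,\ 530,\ \tfrac{1067}2,\ 2646;$$
$$(s,l)=(5,4):\quad0,\ 8,\ 25,\ 32,\ 33,\ 57,\ 100,\ 106,\ 108,\ 275,\ 394,\ 1644.$$
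The pairs $(\Theta,\delta)$ in the next table also satisfy 4.2(i)–(iii). The third column expresses $\delta$ in terms of $\Theta$.

| $(s,l)$ | $\Theta$ | coefficients | $\delta$ | $(\delta,\delta)$ |
|---|---|---|---|---|
| $(5,7)$ | $\alpha_2,\epsilon_3$ | $2,3$ | $(0,0,5,-2)$ | $29$ |
| $(5,7)$ | $\alpha_1,\alpha_2,\epsilon_3$ | $12,2,15$ | $(0,12,5,-2)$ | $173$ |
| $(5,7)$ | $\eta_{---},\epsilon_4,\epsilon_3+\epsilon_4$ | $17,3,\frac{21}2$ | $(\frac{17}2,-\frac{17}2,2,5)$ | $\frac{347}2$ |
| $(5,7)$ | $\alpha_1,\alpha_2,\epsilon_3,\eta_{--+}$ | $41,31,44,58$ | $(29,12,5,-2)$ | $1014$ |
| $(5,7)$ | $\alpha_1,\alpha_2,\epsilon_2,\eta_{--+}$ | $11,31,16,44$ | $(22,5,-2,-9)$ | $594$ |
| $(5,7)$ | $\alpha_1,\alpha_2,\epsilon_2,\eta_{-+-}$ | $11,1,2,16$ | $(8,5,-2,-9)$ | $174$ |
| $(5,7)$ | $\alpha_1,\alpha_2,\epsilon_2,\eta_{---}$ | $3,5,6,8$ | $(4,5,-2,-9)$ | $126$ |
| $(5,4)$ | $\alpha_1,\alpha_2,\epsilon_2$ | $2,3,3$ | $(0,5,1,-3)$ | $35$ |
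| $(5,4)$ | $\eta_{---},\epsilon_4,\epsilon_3+\epsilon_4$ | $14,6,6$ | $(7,-7,-1,5)$ | $124$ |
| $(5,4)$ | $\alpha_1,\alpha_2,\epsilon_3,\eta_{--+}$ | $32,22,38,46$ | $(23,9,5,1)$ | $636$ |
| $(5,4)$ | $\alpha_1,\alpha_2,\epsilon_2,\eta_{--+}$ | $2,22,22,38$ | $(19,5,1,-3)$ | $396$ |

Finally, take $\delta=(2s,l,l,0)$, for which $|\delta|^2$ is $198$ or $132$ respectively. The roots of $H^\delta_0$ are $\pm\alpha_1$ and $\pm\epsilon_4$. The module $M^\delta$ is the sum of two submodules, one in $N'$ and one in $N/N'$. One has the weights $\epsilon_2\pm\epsilon_4,\ \epsilon_3\pm\epsilon_4$, and the other has the weights $\eta_{+-\pm},\ \eta_{-+\pm}$.

In each submodule the weights form one orbit under the Weyl group of $H_0^\delta$. So each is irreducible, and is a tensor product of two-dimensional modules for the two factors of type $A_1$. The two determinants are semi-invariants $f_1,f_2$ with characters $\epsilon_2+\epsilon_3$ and $\epsilon_1$. The nonzero semi-invariant $f_1^{\,l}f_2^{\,2s}$ has character $\delta$. Hence $M^{\delta\circ}\ne\emptyset$, by 1.5(b).

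We have found $12+7+1=20$ distinct lengths for $(s,l)=(5,7)$, and $12+4+1=17$ for $(s,l)=(5,4)$. This completes the proof of Theorem 4.1.
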